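# A short proof of Shin's theorem on the Brauer group of a $\mathbb G_m$-gerbe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shin proved that the cohomological Brauer group of a torsion $\mathbb G_m$-gerbe $\mathcal G\to S$ is the quotient of $\operatorname{Br}'S$ by the multiples of $[\mathcal G]$. We give a short global proof. A $\mathbb G_m$-gerbe over $\mathcal G$ is a gerbe over $S$ banded by an extension of $\mathbb G_m$ by $\mathbb G_m$. For a torsion class, the Kummer sequence splits this extension, and a splitting descends the class to $S$. The proof also works when $S$ is an algebraic stack, and it determines $\operatorname{Br}'\mathcal G$ when $[\mathcal G]$ is not torsion.

## 1. Introduction

Write $\operatorname{Br}'X=H^2_{\text{ét}}(X,\mathbb G_m)_{\rm tors}$. The following is the analogue for gerbes of Gabber's theorem on Brauer–Severi schemes [Ga, Ch. II, Theorem 2].

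**Theorem 1** (Shin [Sh1, Theorem 1.2]). *Let $S$ be a scheme and let $\pi:\mathcal G\to S$ be a $\mathbb G_m$-gerbe whose class $[\mathcal G]$ is torsion. Then the sequence*
$$H^0(S,\mathbb Z)\longrightarrow \operatorname{Br}'S\xrightarrow{\ \pi^*\ }\operatorname{Br}'\mathcal G\longrightarrow 0$$
*is exact, where the first map is $k\mapsto k[\mathcal G]$.*

### Previous proofs

Shin uses the Leray spectral sequence of $\pi$. He computes $R^1\pi_*\mathbb G_m$, identifies the transgression, and proves that $R^2\pi_*\mathbb G_m=0$. The vanishing is the hard step. It uses a second spectral sequence and a study of units and Picard groups of Laurent polynomial rings, through seminormalization, Traverso's theorem, Milnor squares and Weibel's results on $\operatorname{Pic}A[t^{\pm1}]$.

The shortest alternative I know is an argument of Mathur, recorded in [Sh2, §5]. Over a Noetherian base, it reduces the vanishing to geometric fibres by deformation theory, formal GAGA for good moduli spaces, and Artin approximation. It replaces only the vanishing step of Shin's proof.

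### What is new

We give a direct proof of the following statement, which implies Theorem 1 at once.

**Theorem 2.** *Let $S$ be a scheme or an algebraic stack, and let $\pi:\mathcal G\to S$ be any $\mathbb G_m$-gerbe. The map*
$$\pi^*:H^2_{\text{ét}}(S,\mathbb G_m)\longrightarrow H^2_{\text{ét}}(\mathcal G,\mathbb G_m)$$
*has kernel $H^0(S,\mathbb Z)\cdot[\mathcal G]$ and torsion-free cokernel.*

For schemes, Theorem 2 also follows from the exact sequence in [Sh1, §5], so the main contribution here is the proof. It uses no spectral sequence, no computation of Picard groups, no reduction to local or Noetherian rings, no deformation theory, and no structure theory of tori. Its inputs are the dictionary between gerbes and $H^2$, the characters of $\mathbb G_m$ and $\mu_n$, and the Kummer sequence.

The link between Brauer classes on classifying stacks and central extensions is well known. See Lieblich [Li], Loughran–Santens [LS, §6] and Achenjang [Ac, §3] for finite groups, and Lourdeaux [Lo, §3] for linear algebraic groups over a field. Our argument for the kernel is also standard; compare [Lp, §2].

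The simplification comes from two observations. First, the extension exists globally on $S$, even if $\mathcal G$ has no section. Second, we never need to prove that extensions of $\mathbb G_m$ by $\mathbb G_m$ split locally. It is enough that $\operatorname{Ext}^1_S(\mathbb G_m,\mathbb G_m)$ is torsion-free, which is immediate from the Kummer sequence.

## 2. Conventions and standard facts

We work on big étale sites, except in the proof of Lemma 3(b). A stack $\mathcal G$ over $S$ is itself a site, with the inherited topology. A stack in groupoids over this site is also a stack over $S$ [St, Section 06NT].

**(A) Gerbes** [Gi, IV.2.2–2.3, IV.3, V.1]. The following facts hold on any site.

* A gerbe with abelian automorphism sheaves has a *band*. This is the abelian sheaf obtained by gluing the sheaves $\underline{\operatorname{Aut}}(x)$ along conjugation by local isomorphisms. A morphism of such gerbes induces a homomorphism of bands.
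* Gerbes banded by an abelian sheaf $A$ are classified by $H^2(A)$. The class is zero exactly when the gerbe has a section. Pullback of classes corresponds to base change of gerbes.
* Let $\varphi:A\to B$ be a homomorphism, $\mathcal X$ an $A$-gerbe and $\mathcal Y$ a $B$-gerbe. Then $\varphi_*[\mathcal X]=[\mathcal Y]$ if and only if there is a morphism $\mathcal X\to\mathcal Y$ inducing $\varphi$ on bands.

**(B) Characters.** We have
$$\underline{\operatorname{Hom}}(\mathbb G_m,\mathbb G_m)=\mathbb Z,\qquad \underline{\operatorname{Hom}}(\mu_n,\mathbb G_m)=\mathbb Z/n,$$
where $k$ corresponds to $[k]:t\mapsto t^k$. Indeed, an element $\sum a_jt^j$ of $R[t^{\pm1}]$ or $R[t]/(t^n-1)$ is a character exactly when the $a_j$ are orthogonal idempotents with sum $1$.

For $k\in H^0(S,\mathbb Z)$ and $\alpha\in H^2(S,\mathbb G_m)$, the product $k\alpha$ is $[k]_*\alpha$.

## 3. Extensions of $\mathbb G_m$ by $\mathbb G_m$

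**Lemma 3.** *Let*
$$1\longrightarrow\mathbb G_m\xrightarrow{\ i\ }E\xrightarrow{\ p\ }\mathbb G_m\longrightarrow1\tag{1}$$
*be a central extension of sheaves of groups on $S$.*

(a) *$E$ is commutative.*

(b) *Suppose there are $n\ge1$ and a homomorphism $\chi:E\to\mathbb G_m$ with $\chi\circ i=[n]$. Then there is a homomorphism $r:E\to\mathbb G_m$ with $r\circ i=\mathrm{id}$.*

*Proof.* (a) We may assume that $S$ is a scheme. Since the extension is central, the commutator descends to a bimultiplicative pairing $\mathbb G_m\times\mathbb G_m\to\mathbb G_m$. By (B), this pairing is a homomorphism $\mathbb G_m\to\mathbb Z$, hence a locally constant function on the scheme $\mathbb G_{m,S}$. It vanishes on the unit section, and the fibres of $\mathbb G_{m,S}\to S$ are connected. So it is zero.

(b) Over any scheme mapping to $S$, the sheaf $E$ is a $\mathbb G_m$-torsor over $\mathbb G_m$, hence is representable. Thus (1) is also an exact sequence of abelian fppf sheaves. We take $\operatorname{Hom}$ and $\operatorname{Ext}$ in the category of such sheaves on $S$.

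Apply $\operatorname{Hom}(-,\mathbb G_m)$ to the Kummer sequence $1\to\mu_n\to\mathbb G_m\xrightarrow{[n]}\mathbb G_m\to1$. By (B), we get an exact sequence
$$H^0(S,\mathbb Z)\to H^0(S,\mathbb Z/n)\to\operatorname{Ext}^1(\mathbb G_m,\mathbb G_m)\xrightarrow{\ n\ }\operatorname{Ext}^1(\mathbb G_m,\mathbb G_m).$$
The first map is surjective: lift each value to $\{0,\dots,n-1\}$. Hence multiplication by $n$ on $\operatorname{Ext}^1(\mathbb G_m,\mathbb G_m)$ is injective.

The existence of $\chi$ says that the pushout of (1) along $[n]$ splits, that is, $n$ kills the class of (1). So this class is zero, and (1) splits. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.*

**Step 1: the kernel.** Let $\mathcal Y$ be a $\mathbb G_m$-gerbe on $S$. Then $\pi^*[\mathcal Y]=0$ if and only if $\mathcal Y\times_S\mathcal G\to\mathcal G$ has a section, that is, if and only if there is an $S$-morphism $\mathcal G\to\mathcal Y$. By (A) and (B), this holds if and only if $[\mathcal Y]=k[\mathcal G]$ for some $k\in H^0(S,\mathbb Z)$.

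**Step 2: a gerbe over $\mathcal G$ is a gerbe over $S$.** Let $\beta\in H^2(\mathcal G,\mathbb G_m)$, and represent it by a $\mathbb G_m$-gerbe $q:\mathcal X\to\mathcal G$.

Locally on $S$, objects of $\mathcal G$ exist and lift to $\mathcal X$. Isomorphisms also lift locally. Indeed, let $x,x'$ be objects of $\mathcal X$ over a scheme $U$, and let $a:q(x')\to q(x)$ be an isomorphism over $U$. Then $x'$ and $a^*x$ both lie over $q(x')$, so they are locally isomorphic over $q(x')$. The composite $x'\cong a^*x\to x$ lifts $a$.

It follows that $\mathcal X$ is a gerbe over $S$. It also follows that each $x$ over $U$ gives an exact sequence of sheaves on $U$,
$$1\longrightarrow\mathbb G_m\xrightarrow{\ i_x\ }\underline{\operatorname{Aut}}_U(x)\xrightarrow{\ p_x\ }\underline{\operatorname{Aut}}_U(q(x))=\mathbb G_m\longrightarrow1,\tag{2}$$
where $i_x$ is the banding of $\mathcal X$ over $\mathcal G$.

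This banding is compatible with all arrows of $\mathcal X$, and arrows of $\mathcal G$ over $\mathrm{id}_U$ act trivially on $\mathbb G_m(U)$. Therefore
$$f\circ i_{x'}(t)=i_x(t)\circ f\tag{3}$$
for every $t\in\mathbb G_m(U)$ and every isomorphism $f:x'\to x$ over $U$. Taking $x'=x$ shows that (2) is central. By Lemma 3(a), $\underline{\operatorname{Aut}}_U(x)$ is abelian.

So the gerbe $\mathcal X\to S$ has an abelian band $E$. The maps $i_x$ glue by (3), and the maps $p_x$ glue to the homomorphism of bands induced by $q$. We obtain an extension (1) on $S$.

**Step 3: the cokernel.** Suppose that $n\beta=\pi^*[\mathcal Y]$ for some $n\ge1$ and some $\mathbb G_m$-gerbe $\mathcal Y$ on $S$. We must show that $\beta$ lies in the image of $\pi^*$.

By (A) on the site $\mathcal G$, there is a $\mathcal G$-morphism $\mathcal X\to\mathcal Y\times_S\mathcal G$ inducing $[n]$ on bands. Its first component is an $S$-morphism $\mathcal X\to\mathcal Y$, whose map on bands $\chi:E\to\mathbb G_m$ satisfies $\chi\circ i=[n]$. Lemma 3(b) gives $r:E\to\mathbb G_m$ with $r\circ i=\mathrm{id}$.

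Let $\mathcal Z$ be a $\mathbb G_m$-gerbe on $S$ representing the image of $[\mathcal X\to S]\in H^2(S,E)$ under $r_*$. By (A) on the site $S$, there is an $S$-morphism $h:\mathcal X\to\mathcal Z$ inducing $r$. Then
$$(h,q):\mathcal X\longrightarrow\mathcal Z\times_S\mathcal G$$
is a morphism of $\mathbb G_m$-gerbes over $\mathcal G$, and it induces $r\circ i=\mathrm{id}$ on bands. Hence $\beta=\pi^*[\mathcal Z]$. ∎

*Proof of Theorem 1.* Choose $m\ge1$ with $m[\mathcal G]=0$. The kernel $H^0(S,\mathbb Z)\cdot[\mathcal G]$ of $\pi^*$ is killed by $m$, so it lies in $\operatorname{Br}'S$. This gives exactness at $\operatorname{Br}'S$.

Now let $\beta\in\operatorname{Br}'\mathcal G$, say $n\beta=0$ with $n\ge1$. The cokernel of $\pi^*$ is torsion-free, so $\beta=\pi^*\alpha$ for some $\alpha\in H^2(S,\mathbb G_m)$. Then $n\alpha\in\ker\pi^*$, so $mn\alpha=0$ and $\alpha\in\operatorname{Br}'S$. ∎

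The same proof gives Theorem 1 when $S$ is an algebraic stack.

## 5. Remarks

Neither remark is used above.

**Non-torsion gerbes.** For every $\mathbb G_m$-gerbe $\mathcal G\to S$, Theorem 2 gives
$$\operatorname{Br}'\mathcal G\;\cong\;\Big(H^2(S,\mathbb G_m)\big/H^0(S,\mathbb Z)\cdot[\mathcal G]\Big)_{\rm tors}.$$
This accounts for Mathur's example in [Sh1, §5]. If $S$ is connected and $[\mathcal G]=2\alpha$ is not torsion, then $\pi^*\alpha$ has order $2$ but does not come from $\operatorname{Br}'S$.

**The sheaf $R^2\pi_*\mathbb G_m$.** Our proof bypasses Shin's intermediate result $R^2\pi_*\mathbb G_m=0$. That result can be recovered from Step 2 by using the structure theory we avoided. A commutative extension of $\mathbb G_m$ by $\mathbb G_m$ is of multiplicative type [SGA3, XVII 7.1.1], hence étale locally diagonalizable [SGA3, X 4.5]. So (1) splits étale locally on $S$. The last paragraph of Step 3 then shows that every $\beta$ is locally a pullback from the base, hence locally zero.
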